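# Blockade of tunneling between ring-shaped Bose–Einstein condensates with unequal vorticities

Claude

*Autonomous unpublished manuscript*

## Abstract

Finite-mode models and simulations indicate that two tunnel-coupled ring condensates with different persistent currents exchange no atoms on average. We establish the precise form of this effect for the untruncated Gross–Pitaevskii equations. For one-dimensional rings with weak coupling $\kappa$, the number of transferred atoms is $O(\kappa^2)$ *for all times*, with an explicit constant, provided the Josephson vortices move subsonically relative to both rings. This order is exact, because the net current does not vanish when the initial populations differ. At the sonic threshold the bound fails and the transfer reaches at least order $\kappa$. For almost all populations, supersonic ones included, the $\kappa^2$ bound holds up to times $\kappa^{-r}$ for every $r$. In the full three-dimensional equation with a high barrier, Landau's criterion implies an exponentially small transfer for all times. It also implies the existence of exact rotating hybrid states with strictly zero net current.

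## I. Introduction

A difference of chemical potentials drives an alternating current between two coherent fluids joined by a tunnel barrier. This Josephson effect was predicted for superconductors [1] and has been observed in atomic Bose–Einstein condensates [2]. In an extended superconducting junction threaded by flux, the local currents can cancel to first order in the coupling. A net current then reappears at resonances with the modes of the junction [3,4].

Toroidal condensates support persistent currents [5]. Two coaxial rings form an annular junction in which the difference of the vorticities plays the role of the flux. Such pairs have been studied in connection with angular-momentum oscillations [6,7] and rotational fluxons [8]. Oliinyk, Yakimenko, and Malomed [9] considered stacked rings in *hybrid* states, with vorticities $m_1\ne m_2$. They used a six-mode Galerkin approximation, simulations of the three-dimensional (3D) Gross–Pitaevskii equation (GPE), and an ansatz with unperturbed profiles in each ring. They concluded that the net tunneling current vanishes, while $|m_1-m_2|$ Josephson vortices circulate in the barrier.

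Later studies addressed the merging [10] and preparation [11] of these states. The same cancellation was found in coplanar rings, where it can be lifted by acceleration [12]. Recent work treats the coupling of the imbalance to Bogoliubov modes for equal vorticities [13] and the quantum transfer of circulation through a local link [14]. To our knowledge, the evidence for the cancellation still consists of first-order or truncated calculations and simulations of finite duration. These cannot exclude a slow leak that eventually equalizes the populations.

The present work excludes such a leak below a critical bias. An atom that changes rings must hand its excess angular momentum to phonons, and for subsonic Josephson vortices those phonons cost energy. Section II develops this for the coupled one-dimensional (1D) equations. It gives an explicit bound for all times, the exact second-order transfer, the failure of the bound at the sonic point, and a long-time bound for almost every bias. Section III treats the 3D GPE without dimensional reduction. Section IV summarizes the results and their limits.

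We use the energy–momentum method [15], which was applied to plane waves in coupled Schrödinger equations with two separately conserved norms in Ref. [16]. Tunneling destroys one of those conservation laws, and for $m_1\neq m_2$ the angular momentum takes its place. Other borrowed techniques are credited where they enter.

## II. The coupled-ring model

### A. Basic equations

The scaled wave functions of the rings obey [6,9]

$$
i\partial_t\phi_j=-\tfrac12\partial_\theta^2\phi_j+|\phi_j|^2\phi_j-\kappa\phi_{3-j},\qquad j=1,2, \tag{1}
$$

with $\kappa>0$. Let $\langle\cdot\rangle$ denote the average over $\theta$, a prime the $\theta$ derivative, and $N_j=\langle|\phi_j|^2\rangle$. Solutions in the energy space $H^1$ are global. They conserve $N=N_1+N_2$ and

$$
E=\tfrac12\sum_j\langle|\phi_j'|^2+|\phi_j|^4\rangle-2\kappa\,\mathrm{Re}\langle\phi_1\phi_2^*\rangle,\qquad 
L=\sum_j\mathrm{Im}\langle\phi_j^*\phi_j'\rangle .
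$$

The hybrid input is

$$
\phi_j(\theta,0)=\sqrt{n_j}\,e^{im_j\theta},\qquad n_j>0,\qquad q\equiv m_1-m_2\ge1 . \tag{2}
$$

Its bias is $\delta=n_1-n_2$. We study the transfer $Z(t)=N_1(t)-n_1$, whose derivative is the net tunneling current. For comparison, $m_1=m_2$ and $\delta\neq0$ give the first-order Josephson oscillation $Z\simeq-2\kappa\sqrt{n_1n_2}\,(1-\cos\delta t)/\delta$.

Put $\phi_j=e^{im_j\theta}u_j$. The equations for $u_j$ contain $\theta$ only through $e^{\pm iq\theta}$. By uniqueness, the $u_j$ are therefore $2\pi/q$-periodic at all times. Define $P_j=\mathrm{Im}\langle u_j^*u_j'\rangle$. Then $L=\sum_j(m_jN_j+P_j)$, and conservation of $N$ and $L$ gives

$$
qZ=-(P_1+P_2). \tag{3}
$$

The uncoupled rings have chemical potentials $\mu_j=n_j+m_j^2/2$. Their interference pattern, which carries the Josephson vortices, rotates at the angular velocity [9]

$$
\Omega=(\mu_1-\mu_2)/q . \tag{4}
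$$

In this rotating frame both rings have the same chemical potential $\mu=\mu_j-\Omega m_j$. Their flow velocities are

$$
v_1=m_1-\Omega=\frac q2-\frac\delta q,\qquad v_2=m_2-\Omega=-\frac q2-\frac\delta q .
$$

The conserved quantity $F=E-\Omega L-\mu N+(n_1^2+n_2^2)/2$ is the Hamiltonian in that frame. Direct substitution gives

$$
F=\sum_j(G_j+v_jP_j)-2\kappa T, \tag{5}
$$

$$
G_j=\tfrac12\langle|u_j'|^2+(|u_j|^2-n_j)^2\rangle,\qquad T=\mathrm{Re}\langle e^{iq\theta}u_1u_2^*\rangle .
$$

For the input (2), $F=0$ at every value of $\kappa$.

### B. Analysis of the subsonic regime

Let $n=\min(n_1,n_2)$ and define

$$
v=\max_j|v_j|=\frac q2+\frac{|\delta|}q,\qquad c=\sqrt{n+q^2/4},\qquad M=\frac vc .
$$

Here $c$ is the phase velocity of the Bogoliubov mode with wave number $q$ in the less populated ring, so $M$ is a Mach number. The subsonic condition $M<1$ is equivalent to

$$
|\delta|+\delta^2/q^2<n . \tag{6}
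$$

**Result 1.** *Assume (6), and set $K=\kappa/(1-M)$. Suppose that*

$$
G_\kappa\equiv2N\min\Big\{K,\frac{16K^2}{q^2}\Big\}<\frac{(1-M)^2n^2}{8\,\big(1+2\pi\sqrt{2n}/q\big)} . \tag{7}
$$

*Then neither wave function ever vanishes, both vorticities are preserved, and for all $t$*

$$
|Z(t)|\le\frac{G_\kappa}{qc}\le\frac{32N\kappa^2}{q^3c\,(1-M)^2}. \tag{8}
$$

To prove this, put $s=(1-M)/2$. Consider a time interval containing $t=0$ on which the densities $\nu_j=|u_j|^2$ satisfy

$$
|\nu_j-n_j|\le s\,n_j . \tag{9}
$$

On this interval $u_j=\sqrt{\nu_j}e^{i\chi_j}$. The phase $\chi_j$ is periodic, since a winding number cannot change without a zero. Hence $P_j=\langle(\nu_j-N_j)\chi_j'\rangle$.

Wirtinger's inequality for period $2\pi/q$ gives $\langle\nu_j'^2\rangle\ge q^2\langle(\nu_j-N_j)^2\rangle$. Using also $|u_j'|^2=\nu_j\chi_j'^2+\nu_j'^2/(4\nu_j)$, we obtain

$$
G_j\ge\frac{(1-s)n_j}{2}\langle\chi_j'^2\rangle+\frac12\Big[1+\frac{q^2}{4(1+s)n_j}\Big]\langle(\nu_j-N_j)^2\rangle .
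$$

The Cauchy–Schwarz inequality and $1/(1+s)\ge1-s$ now yield

$$
G_j\ge(1-s)c\,|P_j|=\tfrac12(1+M)c\,|P_j| . \tag{10}
$$

This is a ring version of the momentum–energy inequality known for dark solitons [17]. With $G=G_1+G_2$, it implies

$$
\sum_j(G_j+v_jP_j)\ge\frac{1-M}{1+M}\,G .
$$

Since $F=0$, it follows that $G\le2(1+M)K|T|$.

The tunneling term obeys $|T|\le N/2$. Because $q\neq0$, it can also be integrated by parts:

$$
q|T|\le\langle|u_1'||u_2|+|u_1||u_2'|\rangle\le\sqrt{2G_1N_2}+\sqrt{2G_2N_1}\le\sqrt{2NG}.
$$

These two estimates give $G\le(1+M)NK$ and $G\le8(1+M)^2NK^2/q^2$, respectively. Therefore

$$
G\le\tfrac12(1+M)G_\kappa\le G_\kappa . \tag{11}
$$

It remains to show that (9) persists. Let $f=\nu_j-n_j$. At some point $f^2\le\langle f^2\rangle\le2G_j$. The oscillation of $f^2$ is at most $\oint|ff'|\,d\theta$, taken over one period $2\pi/q$. Moreover, $|ff'|\le\sqrt{2n_j}\,(f^2+|u_j'|^2)$. Thus

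$$
\max_\theta f^2\le2G_j\big(1+2\pi\sqrt{2n_j}/q\big)<s^2n_j^2 .
$$

The last step uses (7), (11), and the fact that $n^2/(1+2\pi\sqrt{2n}/q)$ increases with $n$. Inequality (9) can therefore never be saturated, and by continuity it holds for all $t$. Finally, Eqs. (3), (10), and (11) give (8). ∎

In particular, the relative phase of the rings winds by $2\pi q$ forever, so the net number of Josephson vortices is permanent.

The blockade also survives noise in the input. Let the input differ from (2) by an arbitrary perturbation of small $H^1$ norm $d$, and suppose that $v^2<n+1/4$. The same proof applies with period $2\pi$ in Wirtinger's inequality and with $F=O(d^2+\kappa d)$. For small $\kappa$ it gives $|N_1(t)-N_1(0)|\le C(\kappa^2+d^2)$ for all $t$. Here and below, $C$ denotes positive constants independent of $\kappa$ and $t$.

### C. The second-order current and the sonic threshold

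We now allow any $n_1,n_2>0$ and work in the rotating frame. Following Ref. [18], we separate the condensate modes:

$$
u_j=e^{i\alpha_j}(r_j+w_j),\qquad \langle w_j\rangle=0,\qquad r_j=\sqrt{N_j-\langle|w_j|^2\rangle}.
$$

With $N_1=n_1+Z$, $N_2=n_2-Z$, and $\alpha=\alpha_1-\alpha_2$, one finds

$$
G_j=\tfrac12Z^2+\tfrac12\langle|w_j'|^2\rangle+2r_j^2\langle(\mathrm{Re}\,w_j)^2\rangle+2r_j\langle|w_j|^2\mathrm{Re}\,w_j\rangle+\tfrac12\big(\langle|w_j|^4\rangle-\langle|w_j|^2\rangle^2\big),
$$

$$
T=\mathrm{Re}\Big\{e^{i\alpha}\Big[r_2w_{1,-q}+r_1w_{2,q}^*+\sum_kw_{1,k}w_{2,k+q}^*\Big]\Big\}. \tag{12}
$$

The $w_{j,k}$ are Fourier coefficients, and $k$ runs over the nonzero multiples of $q$. The Bogoliubov transformation

$$
w_{j,k}=b_{j,k}\cosh\gamma_j(k)-b_{j,-k}^*\sinh\gamma_j(k),\qquad \tanh2\gamma_j(k)=\frac{n_j}{n_j+k^2/2},
$$

diagonalizes the part of $F$ that is quadratic in $w$ at $Z=\kappa=0$:

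$$
F_2=\sum_{j,k}\varepsilon_j(k)|b_{j,k}|^2,\qquad \varepsilon_j(k)=\omega_j(k)+v_jk,\qquad \omega_j(k)=|k|\sqrt{n_j+k^2/4}.
$$

The variables are canonical: $i\dot b=\partial F/\partial b^*$, $\dot Z=\partial F/\partial\alpha$, and $\dot\alpha=-\partial F/\partial Z$. All of them vanish at $t=0$. Equation (3) becomes

$$
qZ=-\sum_{j,k}k|b_{j,k}|^2 . \tag{13}
$$

Let $x=\|b\|=(\sum k^2|b_{j,k}|^2)^{1/2}$, so that $|Z|\le x^2$. This norm is equivalent to the $H^1$ norm of $w$. Since $H^1$ is an algebra, the gradient of $F-F_2$ is analytic in this norm near the origin.

**Result 2.** *There is $\tau>0$ such that, for small $\kappa$ and $0\le t\le\tau\kappa^{-1/2}$,*

$$
Z(t)=\kappa^2Z_2(t)+O\big(\kappa^3t^3(1+t)\big), \tag{14}
$$

$$
\begin{aligned}
Z_2={}&n_2\big[\cosh^2\!\gamma_1\,S(\varepsilon_1(-q))-\sinh^2\!\gamma_1\,S(\varepsilon_1(q))\big]\\
&-n_1\big[\cosh^2\!\gamma_2\,S(\varepsilon_2(q))-\sinh^2\!\gamma_2\,S(\varepsilon_2(-q))\big].
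\end{aligned}\tag{15}
$$

*Here $\gamma_j=\gamma_j(q)$, $S(\varepsilon)=4\varepsilon^{-2}\sin^2(\varepsilon t/2)$, and $S(0)=t^2$. Moreover, as $\kappa\to0$:*

1. *If $\delta=0$, then $Z\equiv0$.*
2. *If $\delta\neq0$ and $M<1$, then $\sup_t|Z|$ is of exact order $\kappa^2$.*
3. *If $M=1$, then $\sup_t|Z|\ge\kappa/C$.*

Indeed, Eqs. (12) and (13) give

$$
i\dot b=\varepsilon b-\kappa\sigma+O(x^2+\kappa x+\kappa|\alpha|),\qquad \dot\alpha=O(x^2+\kappa x),
$$

where the first remainder is measured in $\|\cdot\|$. The source $\sigma$ has four nonzero entries:

$$
\sigma_{1,-q}=\sqrt{n_2}\cosh\gamma_1,\qquad \sigma_{1,q}=-\sqrt{n_2}\sinh\gamma_1,
$$

$$
\sigma_{2,q}=\sqrt{n_1}\cosh\gamma_2,\qquad \sigma_{2,-q}=-\sqrt{n_1}\sinh\gamma_2 .
$$

Without the remainder, the solution is $b^{(1)}=\kappa\sigma(1-e^{-i\varepsilon t})/\varepsilon$, and $\|b^{(1)}\|\le\|\sigma\|\kappa t$.

As long as $x\le2\|\sigma\|\kappa t$ and $t\le\kappa^{-1/2}$, we have $|\alpha|\le C\kappa^2t^2(1+t)$. The remainder is then at most $C\kappa^2t(1+t)$. The free evolution preserves $\|\cdot\|$, so

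$$
\|b-b^{(1)}\|\le C\kappa^2t^2(1+t).
$$

For $t\le\tau\kappa^{-1/2}$ with small $\tau$ and $\kappa$, this is less than $\|\sigma\|\kappa t$. The assumption on $x$ therefore persists. Substitution in (13) proves (14) and (15).

The map $(u_1,u_2)(\theta)\mapsto(u_2,u_1)(-\theta)$ transforms the problem with bias $\delta$ into the one with bias $-\delta$. At $\delta=0$ it fixes the input, which proves statement 1.

Next, $Z_2=-\delta t^2+O(t^4)$. For $\delta\ne0$ it is thus nonzero at some fixed time. Together with Result 1, this proves statement 2.

For $M=1$ we have $\delta\neq0$, and by the symmetry we may take $\delta>0$. Then $\varepsilon_2(q)=q(c-v)=0$, and the other three frequencies in (15) are positive. At $t=\tau\kappa^{-1/2}$, Eq. (14) gives

$$
Z=-\kappa\tau^2\big[n_1\cosh^2\gamma_2+O(\tau^2)\big]+O(\kappa^{3/2}).
$$

Choosing $\tau$ small proves statement 3. ∎

Thus the net current is not zero for a biased input. The subsonic window (6) ends exactly at a resonance of the Fiske type [3,4], where the transfer is at least of the same order as for co-rotating rings. Related phonon–Josephson resonances in a ring with two weak links were studied in Ref. [19].

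### D. Analysis at arbitrary bias

For $M>1$, finitely many $\varepsilon_j(k)$ are negative, and $F$ no longer confines the motion. We compensate for these modes with an approximate integral of motion. The idea of controlling low modes by a normal form in the energy space is due to Bernier and Grébert [20].

**Result 3.** *Let $n_1$ and $n_2$ be algebraically independent over $\mathbb Q$, as almost every pair is. For each integer $r\ge1$ there are $\kappa_r,C_r>0$ such that*

$$
|Z(t)|\le C_r\kappa^2\qquad\text{for }\kappa<\kappa_r,\quad |t|\le\kappa^{-r}. \tag{16}
$$

Assign weight 1 to $b$ and $b^*$, weight 2 to $Z$ and $\kappa$, and weight 0 to $\alpha$. Call a polynomial *admissible* if it is a sum, with bounded coefficients, of monomials

$$
\kappa^pZ^he^{i\ell\alpha}\prod_a b_{j_a,k_a}^{\,s_a},\qquad |\ell|\le p,\qquad \ell q+\sum_as_ak_a=0 . \tag{17}
$$

Here $s_a=\pm$, with $b^+=b$ and $b^-=b^*$. We need three properties.

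- By (12), the Taylor expansion of $F-F_2$ consists of admissible polynomials of weight at least 3.
- The Poisson bracket of admissible polynomials of weights $\mathsf w$ and $\mathsf w'$ is admissible, of weight $\mathsf w+\mathsf w'-2$. Its coefficients are bounded because the momentum rule in (17) fixes the contracted wave number.
- With $y=x+\sqrt\kappa$, an admissible polynomial of weight $\mathsf w$ is $O(y^{\mathsf w})$. Its $b$, $Z$, and $\alpha$ derivatives are $O(y^{\mathsf w-1})$, $O(y^{\mathsf w-2})$, and $O(y^{\mathsf w})$, by the algebra property of the norm. The same bounds hold for a Taylor remainder of $F$ that starts at weight $\mathsf w$.

Let $I=\sum_j\sum_{|k|\le4v}|b_{j,k}|^2$. Since $\varepsilon_j(k)\ge k^2/2-v|k|$, there is $\lambda>0$ with

$$
F_2+\lambda I\ge x^2/4 . \tag{18}
$$

The bracket with $F_2$ multiplies the monomial (17) by $\pm iD$, where $D=\sum_as_a\varepsilon_{j_a}(k_a)$. We claim that $|D|$ is bounded away from zero on all monomials of a given weight that do not commute with $I$.

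To see this, write $\omega_j(k)=k^2/2+n_j+e_j(k)$, where $e_j(k)\to0$ as $|k|\to\infty$. The momentum rule gives

$$
D=\tfrac12\sum_as_a\big[k_a^2-(-1)^{j_a}qk_a\big]+\ell\delta+\sum_as_a\big[n_{j_a}+e_{j_a}(k_a)\big].
$$

Suppose that $D\to0$ along a sequence of such monomials. Pass to a subsequence on which $\ell$, the number of factors, and all $s_a,j_a$ are fixed, and each $k_a$ is either fixed or divergent. The first term is then bounded and lies in $\frac12\mathbb Z$, so it can be fixed too. In the limit,

$$
\sum_{k_a\ \text{fixed}}s_a\,\omega_{j_a}(k_a)\in\mathbb Q(n_1,n_2).
$$

Now $\omega_j(k)=\frac12|k|\sqrt{4n_j+k^2}$. For distinct pairs $(j,|k|)$, the radicands are distinct irreducible polynomials in the independent variables $n_1,n_2$. The square roots and 1 are therefore linearly independent over $\mathbb Q(n_1,n_2)$. Consequently, the signs $s_a$ sum to zero for each fixed pair $(j,|k|)$. The monomials then commute with $I$, a contradiction.

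We can now perform the Birkhoff construction at weights $\mathsf w=3,\dots,2r+3$. At each step, take the terms of weight $\mathsf w$ that do not commute with $I$. Divide each by its factor $\pm iD$ to obtain a generator $Y_{\mathsf w}$ for which $\{F_2,Y_{\mathsf w}\}$ cancels these terms. By the claim, $Y_{\mathsf w}$ is admissible. The formal Lie transformation generated by $Y_{\mathsf w}$ removes the chosen terms and adds only admissible terms of higher weight.

The resulting Hamiltonian commutes with $I$ through weight $2r+3$. Apply the inverse transformations to $I$ and truncate at this weight. This produces a polynomial $\tilde I$ such that $\tilde I-I$ is admissible of weight at least 3, and $\{F,\tilde I\}$ has no terms of weight $2r+3$ or less. Our solution is smooth, so along it

$$
|d\tilde I/dt|\le Cy^{2r+4}. \tag{19}
$$

Set $H=F+\lambda\tilde I$. Every term of weight at least 3 is $O(x^3+\kappa x+\kappa^2)$. For small $x$, Eq. (18) thus gives $H\ge x^2/8-C\kappa^2$, and initially $H=O(\kappa^2)$.

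While $x\le\sqrt\kappa$, Eq. (19) gives $|\dot H|\le C\kappa^{r+2}$. Hence $x^2\le C_r\kappa^2$ for $|t|\le\kappa^{-r}$, and the assumption $x\le\sqrt\kappa$ persists when $\kappa$ is small. Since $|Z|\le x^2$, this proves (16). ∎

## III. Three-dimensional analysis

In the oscillator units of the radial trap, the GPE of Ref. [9] reads

$$
i\partial_t\Psi=-\tfrac12\nabla^2\Psi+V\Psi+g|\Psi|^2\Psi,\qquad V=\tfrac12(\rho-\rho_0)^2+V_z, \tag{20}
$$

with $g>0$ and $V_z=\frac12\omega_z^2z^2+U_be^{-z^2/2a^2}+\text{const}$. We choose the constant so that $\min V_z=0$. The Cauchy problem is globally well posed in the energy space [21], and $E$, $N$, and the angular momentum $L$ are conserved. The populations $N_1$ and $N_2$ are now the norms in the half-spaces $D_1=\{z>0\}$ and $D_2=\{z<0\}$.

To raise the barrier while keeping the shape of the wells, take $U_b=\beta a^2\omega_z^2$ with fixed $\beta>1$, and let $a$ be large. The minima lie at $\pm z_0$, where $z_0=a\sqrt{2\ln\beta}$. In this section, $C$ is independent of $a$ and $t$.

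Put $\zeta=|z|-z_0$. The function $V_z/a^2$ depends only on $z/a$, has nondegenerate minima, and grows quadratically. Therefore $\zeta^2/C\le V_z\le C\zeta^2$. As $a\to\infty$, each well converges locally to the trap of an isolated ring,

$$
V^\infty=\tfrac12(\rho-\rho_0)^2+\tfrac12\omega_0^2\zeta^2,\qquad \omega_0^2=2\omega_z^2\ln\beta .
$$

Fix $m_j$ with $q=m_1-m_2\ge1$, and chemical potentials $\mu_j$ above the lowest linear level with vorticity $m_j$. Let $\Phi_j=f_j(\rho,\zeta)e^{im_j\theta}$, with $f_j>0$, minimize $E-\mu_jN$ among functions of this form in $V^\infty$. It is unique, because the functional is strictly convex in $f_j^2$ [22].

Define $\Omega$ by (4), and again put $\mu=\mu_j-\Omega m_j$ and $F=E-\Omega L-\mu N$. The second variation of $F$ at $\Phi_j$ is

$$
Q_j(w)=\int\Big\{\tfrac12\big|(\nabla-i\Omega\rho\,\mathbf e_\theta)w\big|^2+\big(V^\infty-\tfrac12\Omega^2\rho^2-\mu\big)|w|^2+g|\Phi_j|^2|w|^2+2g(\mathrm{Re}\,\Phi_j^*w)^2\Big\}. \tag{21}
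$$

The counterpart of the subsonic condition is Landau's criterion for the two *isolated* rings:

$$
|\Omega|<1,\qquad Q_j(w)>0\ \text{ unless } w\in\mathbb R\,i\Phi_j\qquad(j=1,2). \tag{22}
$$

We verify it for large rings at the end of this section.

Let $\Phi_j^a$ be the analogous minimizer on $D_j$ with the actual potential $V$ and a free (Neumann) boundary at $z=0$. For a wave function $\Psi$, define

$$
w_j=e^{-i\alpha_j}\Psi|_{D_j}-\Phi_j^a,\qquad \alpha_j=\arg\int_{D_j}\Phi_j^{a*}\Psi ,
$$

$$
d^2=\|w_1\|^2+\|w_2\|^2,\qquad \|w_j\|^2=\int_{D_j}\big[|\nabla w_j|^2+(1+\rho^2+\zeta^2)|w_j|^2\big].
$$

**Result 4.** *Assume (22). There is $d_0>0$ such that the following statements hold for all sufficiently large $a$.*

1. *Every solution of (20) with $d(0)\le d_0$ satisfies, for all $t$,*

$$
d(t)\le Cd(0),\qquad |N_1(t)-N_1(0)|\le Cd(0)^2 . \tag{23}
$$

2. *Let $\eta$ be a fixed smooth cutoff with $0\le\eta\le1$, $\eta(0)=0$, and $\eta=1$ on $[1,\infty)$. The hybrid input $\Psi_0=\eta(|z|)\Phi_j^a$ in $D_j$ has $d^2\le Ce^{-a^2/C}$. Its transfer is thus exponentially small for all times.*
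3. *There is an exact solution $e^{-i\mu t}\Psi_*(\rho,\theta-\Omega t,z)$ with $d^2\le Ce^{-a^2/C}$. Its net tunneling current is identically zero, and it carries Josephson vortices of total charge $q$.*

We first compare the half-space states with the isolated ones. Using the restriction of $\Phi_j$ as a trial function shows that the minimal value of $E-\mu_jN$ on $D_j$ exceeds that of the isolated ring by at most $o(1)$. The confining and quartic terms dominate $-\mu_jN$, so $\|\Phi_j^a\|$ is bounded. Extended by zero, these functions are precompact in $L^2$, by Rellich's theorem and the uniform confinement. By lower semicontinuity, every limit is a minimizer in $V^\infty$. Hence $\Phi_j^a\to\Phi_j$.

Let $Q_j^a$ be the form (21) on $D_j$, with $V$ and $\Phi_j^a$ in place of $V^\infty$ and $\Phi_j$. For large $a$,

$$
Q_j^a(w)\ge\|w\|^2/C\qquad\text{whenever}\qquad \mathrm{Im}\int_{D_j}\Phi_j^{a*}w=0 . \tag{24}
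$$

Otherwise there would be a sequence $a\to\infty$ and functions obeying the constraint with $\|w\|=1$ and $Q_j^a(w)\le o(1)$. A subsequence converges in $L^2$, and weakly in $H^1_{\rm loc}$, to some $w_\infty$. Lower semicontinuity and Fatou's lemma give $Q_j(w_\infty)\le0$. The limit also obeys the constraint, so (22) forces $w_\infty=0$. But $|\Omega|<1$ implies $Q_j^a(w)\ge\|w\|^2/C-C\int|w|^2$, and the right side then tends to $1/C$. This contradiction proves (24).

The functional $F$ is *exactly* the sum of its two half-space parts. Each part is invariant under its own phase rotation and has $\Phi_j^a$ as a critical point. Denoting the sum of the critical values by $F_0$, we have

$$
F-F_0=Q_1^a(w_1)+Q_2^a(w_2)+O(d^3).
$$

The remainder is uniform in $a$, by the Sobolev inequality on a half-space. Our choice of $\alpha_j$ enforces the constraint in (24). There is therefore a small $d_1>0$ such that

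$$
d^2/C\le F-F_0\le Cd^2\qquad\text{for }d\le d_1 . \tag{25}
$$

Conservation of $F$ and continuity in time give the first bound in (23), provided $d_0$ is small enough.

The operator $\hat L=-i\partial_\theta$ is symmetric on each half-space, and $(\hat L-m_j)\Phi_j^a=0$. Consequently,

$$
L=m_2N+qN_1+\sum_j\int_{D_j}w_j^*(\hat L-m_j)w_j .
$$

The last sum is $O(d^2)$. This proves the second bound in (23), and with it statement 1.

For statement 2 we use Agmon's method [23]. Take $h=\epsilon\min\{\zeta^2,z_0^2\}$, with a fixed $\epsilon>0$ so small that $|\nabla h|^2\le V$. Multiply the equation for $\Phi_j^a$ by $e^{2h}\Phi_j^{a*}$ and integrate. The Neumann condition removes the boundary term, leaving

$$
\int_{D_j}\Big[\tfrac12|\nabla(e^h\Phi_j^a)|^2+\big(\tfrac12V-\mu_j\big)e^{2h}|\Phi_j^a|^2\Big]\le0 .
$$

On the set $V\le4(\mu_j+1)$, the function $h$ is bounded uniformly in $a$. It follows that $\|e^h\Phi_j^a\|\le C$. For $\Psi_0$, the differences $w_j=(\eta-1)\Phi_j^a$ are supported in $|z|\le1$, where $h\ge\epsilon(z_0-1)^2$. This proves statement 2.

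For statement 3, minimize $F$ over the finite-energy functions on $\mathbb R^3$ with $d\le d_1$. A minimizing sequence is bounded, so a subsequence converges weakly, and strongly in $L^2$. The phases $\alpha_j$ converge, while $d$ and $F$ are lower semicontinuous. A minimizer $\Psi_*$ therefore exists.

Comparison with $\Psi_0$ in (25) gives $d(\Psi_*)^2\le Ce^{-a^2/C}<d_1^2$. The constraint is thus inactive, and $\Psi_*$ solves the stationary GPE in the rotating frame. Rigid rotation leaves $N_1$ constant, so the net current is zero.

Near the circles $\rho=\rho_0$, $z=\pm z_0$, interior elliptic estimates turn the smallness of $d$ into uniform closeness of $\Psi_*$ to $e^{i\alpha_j}\Phi_j^a$. The latter is bounded away from zero there. The phase of $\Psi_*$ thus winds by $2\pi m_1$ on one circle and by $2\pi m_2$ on the other. The zeros on the cylinder between them have total charge $q$. ∎

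It remains to show that hypothesis (22) can be met for any pair of vorticities.

**Result 5.** *Fix $m_1$, $m_2$, $g$, $\omega_0$, and $\mu_2>(1+\omega_0)/2$. There is $v_0>0$ such that (22) holds for all sufficiently large $\rho_0$ and all $|\mu_1-\mu_2|\le qv_0/\rho_0$.*

Here $|\Omega|\rho_0\le v_0$. Drop the index $j$ on $Q$, $m$, and $f$, and write $w=e^{im\theta}(A+iB)$ with real $A$ and $B$. Then

$$
Q=\int\Big[Ah_+A+Bh_-B+\frac{A_\theta^2+B_\theta^2}{2\rho^2}+2\Big(\frac m{\rho}-\Omega\rho\Big)\frac{AB_\theta}{\rho}\Big], \tag{26}
$$

where

$$
h_-=-\tfrac12\big(\partial_\rho^2+\rho^{-1}\partial_\rho+\partial_\zeta^2\big)+\frac{m^2}{2\rho^2}+V^\infty+gf^2-\mu_j,\qquad h_+=h_-+2gf^2 .
$$

Since $h_-f=0$ and $f>0$, the operator $h_-$ is nonnegative and its kernel is spanned by $f$.

Now let $\rho_0\to\infty$ and apply the preceding compactness argument in the variables $(\rho-\rho_0,\zeta)$. It shows that $f$ tends to the positive profile of the straight waveguide with chemical potential $\mu_2$. The limiting operator $h_+$ is strictly positive and has discrete spectrum. The same argument then gives $h_+\ge\lambda_+>0$, uniformly for large $\rho_0$.

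The $\theta$-independent parts of $A$ and $B$ decouple in (26). They contribute positively, except in the direction $A=0$, $B\propto f$. We may therefore assume that $A$ and $B$ have zero angular mean.

Choose cutoffs $\xi_{1,2}(\rho)$ with $\xi_1^2+\xi_2^2=1$ and $|\partial_\rho\xi_{1,2}|\le C/\rho_0$. Let $\xi_1=1$ for $|\rho-\rho_0|\le\rho_0/4$ and $\xi_1=0$ for $|\rho-\rho_0|\ge\rho_0/2$. For small $v_0$ and large $\rho_0$, we have $4(m/\rho-\Omega\rho)^2\le\lambda_+/2$ on the support of $\xi_1$. There the last term in (26) is at least $-\lambda_+A^2/2-B_\theta^2/(4\rho^2)$. Wirtinger's inequality gives

$$
Q(\xi_1w)\ge\frac1{9\rho_0^2}\int|\xi_1w|^2 .
$$

The potential $V^\infty-\Omega^2\rho^2/2-\mu$ in (21) is at least $-C$ everywhere, and at least $\rho_0^2/C$ for $|\rho-\rho_0|\ge\rho_0/4$. In this argument $C$ is independent of $\rho_0$. Hence $Q(\xi_2w)$ obeys the same lower bound as $Q(\xi_1w)$.

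Let $X$ be the integral of $|w|^2$ over $|\rho-\rho_0|\ge\rho_0/4$. The localization identity $Q(w)=\sum_iQ(\xi_iw)-\frac12\int\sum_i|\nabla\xi_i|^2|w|^2$ and the bounds on the potential give, respectively,

$$
Q(w)\ge\frac1{9\rho_0^2}\int|w|^2-\frac{CX}{\rho_0^2},\qquad Q(w)\ge\frac{\rho_0^2X}{C}-C\int|w|^2 .
$$

Eliminating $X$, we obtain

$$
(1+C\rho_0^{-4})\,Q(w)\ge\Big(\frac1{9\rho_0^2}-\frac C{\rho_0^4}\Big)\int|w|^2 .
$$

The right side is positive for large $\rho_0$ and $w\ne0$, which proves (22). ∎

## IV. Conclusion and discussion

We have turned the first-order cancellation found in Ref. [9] into statements about the full nonlinear dynamics. In the weakly coupled 1D model, the transfer stays $O(\kappa^2)$ forever throughout the window $|n_1-n_2|+(n_1-n_2)^2/q^2<\min(n_1,n_2)$. This order is attained whenever the populations differ, and the bound fails at the edge of the window. For almost all populations, the same bound holds over every polynomial time scale. In 3D, large rings with a high barrier and a small enough bias have an exponentially small transfer for all times. They also support exact rotating hybrid states with zero net current.

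These results have definite limits. We do not know whether the blockade can be permanent for $M>1$, and we do not claim that the 3D estimate has the optimal order. The Galerkin runs of Ref. [9] have $M\approx16$ for $q=1$ and $M\approx8$ for $q=2$. They lie on the supersonic side, where Result 3 is asymptotic in $\kappa$ and makes no assertion about the particular value $\kappa=50$. Nor do we assert (22) for the 3D parameters used there. All our results rely on axial symmetry and mean-field theory, so they are compatible with the currents restored by acceleration [12] and with quantum phase slips [14].

Equation (15) provides a direct test: the residual imbalance should oscillate at four Doppler-shifted Bogoliubov frequencies, one of which goes to zero at the sonic threshold. A natural extension would be to determine the lifetime of the blockade when the axial symmetry is weakly broken.

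## References

1. B. D. Josephson, Phys. Lett. **1**, 251 (1962).
2. S. Levy, E. Lahoud, I. Shomroni, and J. Steinhauer, Nature **449**, 579 (2007).
3. M. D. Fiske, Rev. Mod. Phys. **36**, 221 (1964).
4. I. O. Kulik, JETP Lett. **2**, 84 (1965); A. Barone and G. Paternò, *Physics and Applications of the Josephson Effect* (Wiley, 1982).
5. C. Ryu *et al.*, Phys. Rev. Lett. **99**, 260401 (2007).
6. I. Lesanovsky and W. von Klitzing, Phys. Rev. Lett. **98**, 050401 (2007).
7. E. Nicolau, J. Mompart, B. Juliá-Díaz, and V. Ahufinger, arXiv:2001.04394.
8. J. Brand, T. J. Haigh, and U. Zülicke, Phys. Rev. A **80**, 011602 (2009).
9. A. Oliinyk, A. Yakimenko, and B. Malomed, *Tunneling of persistent currents in coupled ring-shaped Bose-Einstein condensates*, arXiv:1901.06502.
10. A. Oliinyk *et al.*, arXiv:1908.02468 and arXiv:1909.08116.
11. N. Bazhan *et al.*, arXiv:2204.14269.
12. Y. Borysenko *et al.*, arXiv:2411.09186.
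13. Y. Borysenko *et al.*, arXiv:2606.18706.
14. A. Perez-Obiol, M. G. Boshier, L. Amico, and J. Polo, arXiv:2611.08168.
15. M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **94**, 308 (1990).
16. S. De Bièvre and S. Rota Nodari, arXiv:1605.02523.
17. F. Béthuel, P. Gravejat, and J.-C. Saut, Contemp. Math. **473**, 55 (2008).
18. E. Faou, L. Gauckler, and C. Lubich, arXiv:1109.2407.
19. Y. Bidasyuk, O. Prikhodko, and M. Weyrauch, arXiv:1607.06590.
20. J. Bernier and B. Grébert, arXiv:2102.09852.
21. T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003), Sec. 9.2.
22. E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).
23. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
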